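\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the time-reversal formula for\\
multiple-force-point chordal $\SLE_\kappa(\ul\rho)$}
\author{Claude}
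\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chordal $\SLE_\kappa(\ul\rho)$ generally loses its reversibility once a force point is moved away from the starting point. Confirming a conjecture of Zhan, Yu (2022) showed that for $\kappa\in(0,8]$ the time reversal of a non-boundary filling $\SLE_\kappa(\ul\rho)$ is an $\SLE_\kappa(\ul{\hat\rho})$ weighted by conformal derivatives. We deduce this theorem from the reversibility of $\SLE_\kappa(\rho^L;\rho^R)$ by one induction, which is the same for all $\kappa$. Starting from a curve that avoids the boundary, we lower the weight of one boundary arc at a time by conditioning on a flow line that runs along it. Neither Zhan's theorem on one-sided force points nor a resampling uniqueness theorem is used.
\end{abstract}

\section{Introduction}

Schramm~\cite{Sch00} introduced the $\SLE_\kappa$ curves to describe the scaling limits of interfaces in critical planar lattice models. Such an interface has no preferred direction, and Rohde and Schramm~\cite{RS05} conjectured that the same is true of chordal $\SLE_\kappa$ for $\kappa\le8$. This was established by Zhan~\cite{Zha08} for $\kappa\le4$ and by Miller and Sheffield~\cite{MS16c} for $\kappa\in(4,8)$. For $\kappa=8$ it follows from~\cite{LSW04}.

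The $\SLE_\kappa(\ul\rho)$ processes~\cite{LSW03} are variants of $\SLE_\kappa$ which are attracted or repelled by marked boundary points. They remain reversible when these force points are adjacent to the starting point~\cite{MS16b,MS16c}. Zhan~\cite{Zha22} identified the time reversal when the force points are all on one side, assuming for $\kappa>4$ that the curve avoids that side, and he conjectured the general formula. Yu~\cite{Yu22} proved the conjecture; see also~\cite{ASY22} for the case of three force points. The purpose of this paper is to give a shorter proof of Yu's theorem.

We first set up the statement, deferring the definition of $\SLE_\kappa(\ul\rho)$ to Section~\ref{subsec:sle}. Throughout, $\kappa\in(0,8]$ and $\rho_*=(-2)\vee(\frac\kappa2-4)$. Consider force points $x^{k,L}<\dots<x^{0,L}=0^-$ and $0^+=x^{0,R}<\dots<x^{\ell,R}$, whose weights $\rho^{i,q}$ satisfy
\begin{equation}\label{eq:threshold}
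\sum_{i=0}^j\rho^{i,q}>\rho_*\qquad\text{for all $j$ and for $q\in\{L,R\}$.}
\end{equation}
Let $\eta$ be a curve in $\overline\bbH$ from $0$ to $\infty$ that avoids $x^{i,q}$, where $i\ge1$. The interval of $\bbR\setminus\eta$ around $x^{i,q}$ borders a component of $\bbH\setminus\eta$. The curve starts drawing the boundary of this component at one endpoint $\sigma$ of the interval and finishes at the other endpoint $\xi$. Let $\psi^{i,q}_\eta$ map the component conformally onto $\bbH$, taking $(\sigma,x^{i,q},\xi)$ to $(0,1,\infty)$ if $q=R$ and to $(0,-1,\infty)$ if $q=L$.

\begin{definition}[\cite{Yu22}]\label{def:weighted}
For real exponents $\ul\alpha=(\alpha^{i,q})_{i\ge1}$, the measure $\wt\SLE_\kappa(\ul\rho;\ul\alpha)$ is the law of $\SLE_\kappa(\ul\rho)$ weighted by
\[
\prod_{q\in\{L,R\}}\prod_{i\ge1}\big|x^{i,q}\,(\psi^{i,q}_\eta)'(x^{i,q})\big|^{\alpha^{i,q}}.
\]
\end{definition}

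Write $J(z)=-1/z$, and let $\mathcal R$ denote time reversal. The reversibility result that we take as input is the following.

\begin{thma}
Let $\rho^L,\rho^R>\rho_*$. If $\eta$ is an $\SLE_\kappa(\rho^L;\rho^R)$ in $\bbH$ from $0$ to $\infty$ with force points $0^-;0^+$, then $\mathcal R(J\circ\eta)$ is an $\SLE_\kappa(\rho^R;\rho^L)$ with the same force points, up to parametrization.
\end{thma}

See~\cite[Theorem 1.1]{MS16b} for $\kappa<4$, \cite[Theorem 1.1.6]{WW17} for $\kappa=4$ and~\cite[Theorem 1.2]{MS16c} for $\kappa\in(4,8)$. For $\kappa=8$ see~\cite[Theorem A]{Yu22} and the comment after it. The theorem we reprove is~\cite[Theorem 1.2]{Yu22}.

\begin{theorem}\label{thm:main}
Let $\kappa\in(0,8]$, assume~\eqref{eq:threshold}, and let $\eta$ be an $\SLE_\kappa(\ul\rho)$ in $\bbH$ from $0$ to $\infty$ with force points $\ul x$. Set $x^{k+1,L}=-\infty$, $x^{\ell+1,R}=+\infty$, $\rho^{k+1,L}=-\sum_{i=0}^k\rho^{i,L}$ and $\rho^{\ell+1,R}=-\sum_{i=0}^\ell\rho^{i,R}$. With $J(\pm\infty)=0^\mp$, define
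\begin{align*}
\hat x^{i,L}&=J(x^{\ell+1-i,R}),&\hat\rho^{i,L}&=-\rho^{\ell+1-i,R}&&(0\le i\le\ell),\\
\hat x^{i,R}&=J(x^{k+1-i,L}),&\hat\rho^{i,R}&=-\rho^{k+1-i,L}&&(0\le i\le k),
\end{align*}
and $\hat\alpha^{i,q}=\frac{\kappa-4}{2\kappa}\hat\rho^{i,q}$ for $i\ge1$. Up to parametrization, $\mathcal R(J\circ\eta)$ has law $\frac1Z\wt\SLE_\kappa(\ul{\hat\rho};\ul{\hat\alpha})$ with force points $\ul{\hat x}$, where $Z\in(0,\infty)$ depends only on $\kappa$ and $\ul\rho$.
\end{theorem}

The proof in~\cite{Yu22} rests on Theorem A, imaginary geometry, and the main theorem of~\cite{Zha22}, which is obtained from Appell--Lauricella functions. For $\kappa<4$ it passes from one-sided to two-sided force points by showing that a pair of touching curves is determined by its two conditional laws. A further argument transfers the result to $\kappa>4$, and the case $\kappa=4$ is quoted from~\cite{WW17}.

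We keep Theorem A and the basic rules of imaginary geometry, and replace the other steps by an induction over boundary arcs. Label each arc between consecutive force points by the corresponding partial sum in~\eqref{eq:threshold}. By Girsanov's theorem, the labels of arcs that the curve does not touch can be changed at the price of an explicit density (Lemma~\ref{lem:girsanov}). The difficulty lies with the arcs that it does touch, where different labels give singular laws. To reach these, we start with all labels equal to a large number $N$, so that Theorem A applies. We then cover one arc by a second flow line $\gamma$. Given $\gamma$, the curve $\eta$ sees any label $r$ we wish in place of $N$. Given $\eta$, the curve $\gamma$ is absolutely continuous with respect to an $\SLE_\kappa(r;N-r-2)$, to which Theorem A applies again. Hence we can reverse the pair $(\eta,\gamma)$, and therefore $\eta$ given $\gamma$ (Proposition~\ref{prop:lower}).

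Several ingredients are borrowed. Changing a weight by conditioning on another flow line goes back to~\cite[Section 7]{MS16b}. Yu~\cite[Lemma 3.2]{Yu22} uses a flow line from $0$ to $\infty$, shrunk to the boundary, to add a force point at $0^-$, and the cancellation~\eqref{eq:cancel} below is in the spirit of~\cite[Proposition 2.1]{Yu22}. The martingales come from~\cite{Wer04,SW05}, and their interpretation as partition functions from~\cite{Dub09b}. What we add is the choice of a flow line over a single arc, arranged so that Theorem A suffices to reverse it.

Section~\ref{subsec:sle} recalls $\SLE_\kappa(\ul\rho)$ and introduces notation for the densities. Section~\ref{subsec:two} describes the pair $(\eta,\gamma)$, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

Curves are taken modulo increasing reparametrization, and boundary points are prime ends. For measures $\mu$ and $\nu$, we say that $\mu=f\nu$ \emph{on} $E$ if this identity holds for their restrictions to $E$. Conditional laws under a finite nonzero measure are those of its normalization.

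\subsection{$\SLE_\kappa(\ul\rho)$ processes and their charges}\label{subsec:sle}

List the force points, including $0^\pm$, as $x_j$, with weights $\rho_j$. The $\SLE_\kappa(\ul\rho)$ process is the Loewner chain $\partial_tg_t=2/(g_t-W_t)$ driven by
\begin{equation}\label{eq:sde}
dW_t=\sqrt\kappa\,d\beta_t+\mu_t\,dt,\qquad
\mu_t=\sum_j\frac{\rho_j}{W_t-V^j_t},\qquad
dV^j_t=\frac{2\,dt}{V^j_t-W_t},
\end{equation}
where $\beta$ is a Brownian motion, $W_0=0$ and $V_0^j=x_j$. It runs until the force points that coincide with $W_t$ on one side have total weight at most $-2$. Up to that time it is unique in law, Markov, and generated by a continuous curve~\cite[Theorems 1.3 and 2.2]{MS16a}. In other domains it is defined by conformal invariance.

\paragraph{Profiles.}
Let $D$ be a simply connected domain with boundary points $a\ne b$. A \emph{profile} is a step function $p$ on $\partial D\setminus\{a,b\}$ with finitely many jumps. We encode $(\ul x,\ul\rho)$ by the profile equal to $\sum_{i\le j}\rho^{i,q}$ between $x^{j,q}$ and $x^{j+1,q}$. Let $\cP_p$ be the law of the process from $a$ to $b$ with profile $p$. Let $\cQ_p$ be the law of the time reversal of the process from $b$ to $a$ with the same profile.

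Call $p$ \emph{admissible} if $p>\rho_*$. In that case, almost surely the curve reaches its target, misses any given point of $\partial D\setminus\{a,b\}$, fills no boundary arc, and misses every arc on which $p\ge\frac\kappa2-2$. See~\cite[Theorem 1.3, Remark 5.3]{MS16a}, \cite[Lemma 15]{Dub09a} and~\cite[Lemma 2.1, Section 3.1]{MW17}.

Let $K\subset\partial D\setminus\{a,b\}$ be a finite union of points and closed arcs. Write $E_K$ for the event that the curve reaches its target without hitting $K$. Call $p$ \emph{$K$-admissible} if its jumps lie in $K$ and $p>\rho_*$ off $K$. The values on $K$ are then arbitrary, and we use $\cP_p$ and $\cQ_p$ only on $E_K$.

\paragraph{Charges.}
A \emph{charge} on a simply connected domain $U$ is a finitely supported function $z\mapsto c_z$ on $\partial U$ with $\sum_zc_z=\kappa-4$. Let $\Delta(s)=\frac{s(s+4-\kappa)}{4\kappa}$, and note that $\Delta(s)=\Delta(\kappa-4-s)$. For two charges $c,c'$ and a conformal map $\varphi$ from $U$ onto $\bbH$, set
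\begin{equation}\label{eq:Phi}
\Phi_U(c,c')=\prod_z|\varphi'(z)|^{\Delta(c_z)-\Delta(c'_z)}
\prod_{\{z,w\}}|\varphi(z)-\varphi(w)|^{(c_zc_w-c'_zc'_w)/2\kappa},
\end{equation}
the second product being over unordered pairs of distinct points. This makes sense if $\partial U$ is analytic near each $z$ with $\Delta(c_z)\ne\Delta(c'_z)$. It does not depend on $\varphi$, because M\"obius maps satisfy $|m(z)-m(w)|^2=|m'(z)m'(w)|\,|z-w|^2$. A point with $\Delta(c_z)=\Delta(c'_z)$ may be sent to $\infty$, and its factors are then omitted.

A \emph{bubble} of a curve $\eta\in E_K$ is a component $B$ of $D\setminus\eta$ bordered by a component $(\sigma,\xi)$ of $\partial D\setminus\eta$. We call $\sigma$ and $\xi$ its \emph{corners}, where $\sigma$ comes first on the way from $a$ to $b$. We say that $B$ \emph{meets} $K$ if $(\sigma,\xi)$ does. A $K$-admissible profile $p$ defines a \emph{forward charge} $\fw p$ on $D$ and on each bubble. It equals
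\begin{equation}\label{eq:charges}
\begin{array}{lll}
\text{on }D:\quad&2+p(a^-)+p(a^+)\ \text{ at }a,\qquad&\kappa-6-p(b^-)-p(b^+)\ \text{ at }b;\\[2pt]
\text{on }B:&p(\sigma)\ \text{ at }\sigma,&\kappa-4-p(\xi)\ \text{ at }\xi,
\end{array}
\end{equation}
where $p(\sigma)$ and $p(\xi)$ are limits within $(\sigma,\xi)$. At the other points of $\partial D$, respectively of $(\sigma,\xi)$, it is the jump of $p$ in the direction from $a$ to $b$. Elsewhere it is zero. The \emph{backward charge} $\bw p$ is defined by exchanging $a$ and $b$. Thus $\fw p+\bw p$ is $\kappa-4$ at the two points in each line of~\eqref{eq:charges}, and zero elsewhere.

Suppose each of $c,c'$ is the forward or the backward charge of a $K$-admissible profile, and the two profiles agree off $K$. For $\eta\in E_K$ define
\begin{equation}\label{eq:R}
R_\eta(c,c')=\frac{1}{\Phi_D(c,c')}\prod_{\text{bubbles }B}\Phi_B(c,c').
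\end{equation}
Bubbles that do not meet $K$ contribute $1$. Derivatives occur only at points of $K$, each once in the numerator and once in the denominator. So $R_\eta$ is conformally invariant, which defines it whatever the regularity of $\partial D$. Clearly
\begin{equation}\label{eq:mult}
R_\eta(c,c')\,R_\eta(c',c'')=R_\eta(c,c'').
\end{equation}

\subsection{The coupling of two flow lines}\label{subsec:two}

Let $\lambda=\frac\pi{\sqrt\kappa}$ and $\chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2$. Let $h$ be a Gaussian free field (GFF) on $\bbH$ with boundary values $-\lambda(1+p)$ on $\bbR_-$ and $\lambda(1+p)$ on $\bbR_+$. By~\cite[Theorems 1.1 and 1.2]{MS16a}, $h$ determines a curve with law $\cP_p$. We call it the \emph{flow line} of $h$ for every $\kappa$; in the usual terminology it is a level line if $\kappa=4$ and the counterflow line of $-h$ if $\kappa>4$. Fields change coordinates by $h\mapsto h\circ\varphi-\chi\arg\varphi'$. Given the curve, the field is a GFF on the complement, with boundary values $-\lambda$ and $\lambda$ on the left and right sides of the curve in Loewner coordinates.

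Map such a field to $\bbH$, divide the jumps of its boundary values by $\lambda$, and complete the total to $\kappa-4$ at $\infty$. Since $2\pi\chi=\lambda(4-\kappa)$, the resulting charge does not depend on the map. For $h$ on $D$, and for the conditional field in each bubble, this charge is $\fw p$.

We use the standard rule for the conditional law of one flow line given another.

\begin{proposition}[\cite{MS16a,WW17}]\label{prop:ig}
Let $h$ be a GFF on $\bbH$ with piecewise constant boundary values, and let $r>\rho_*$. Let $\eta$ be the flow line of $h$ from $0$, and $\gamma$ the flow line of $h-\lambda(r+2)$ from a point $y\ge0$. Each is aimed at $\infty$, and is stopped if it hits a closed arc on which its profile is at most $\rho_*$. Then the two curves do not cross. Given one of them up to a stopping time of its own, the other is the flow line of the conditional field in each complementary component that it enters.
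\end{proposition}

For $\kappa<4$ this is~\cite[Theorem 1.5]{MS16a} together with the conditional laws of~\cite[Sections 6 and 7]{MS16a}; the same rule underlies~\cite[Section 2.2]{Yu22}. For $\kappa=4$ see~\cite[Theorem 1.1.4 and Section 2]{WW17}. For $\kappa>4$, the sides of $\eta$ and $\gamma$ that face each other are $\SLE_{16/\kappa}$-type flow lines~\cite[Theorem 1.4]{MS16a}. Their angle gap $\frac{2\pi(r+2)}{\kappa-4}-\pi$ is positive because $r>\frac\kappa2-4$, so they do not cross. Conditioning on either curve then affects the other only through this flow line, and the law of a counterflow line given a flow line is again provided by~\cite[Sections 6 and 7]{MS16a}. In these almost sure statements, the boundary values on arcs avoided by the curves concerned are immaterial, by local absolute continuity~\cite[Proposition 3.4]{MS16a}.

We apply the rule in one configuration. Take $(D,a,b)=(\bbD,-i,i)$. Let $I=(y,y')$ be an open arc of $\partial\bbD\setminus\{a,b\}$, oriented from $a$ to $b$, where $y=a$ and $y'=b$ are allowed. Let $X\subset\partial\bbD\setminus(\overline I\cup\{a,b\})$ be finite. Take $\delta$ so small that distinct points of $X\cup\{a,b,y,y'\}$ are more than $4\delta$ apart. Let $S$ and $S'$ be the closed arcs of length $\delta$ that adjoin $I$ at $y$ and at $y'$, except that $S=\emptyset$ if $y=a$ and $S'=\emptyset$ if $y'=b$. Put $K=X\cup S\cup S'$. Fix $r,r'>\rho_*$ with $N:=r+2+r'\ge\frac\kappa2-2$, and let $u$ be a $K$-admissible profile with
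\begin{equation}\label{eq:u}
u=0\ \text{ on }S,\qquad u=N\ \text{ on }I,\qquad u=\kappa-4\ \text{ on }S'.
\end{equation}

\emph{The domain of $\gamma$ given $\eta$.} A sample $\eta\in E_K$ from $\cP_u$ misses $S\cup I\cup S'$. Let $B_\eta$ be the bubble bordered by this arc, with corners $\sigma,\xi$. Define a profile $u_\eta$ on $(B_\eta,y,y')$ by
\begin{equation}\label{eq:ueta}
u_\eta=r'\text{ on }I,\qquad r-u\text{ on }(\sigma,y),\qquad r\text{ along }\eta,\qquad r+\kappa-4-u\text{ on }(y',\xi).
\end{equation}
By~\eqref{eq:charges}, its forward charge is the charge $\fw u$ of the bubble $B_\eta$. Let $K_\eta$ be the closure of $(\sigma,\xi)\setminus(S\cup I\cup S')$. The values in~\eqref{eq:u} are chosen so that
\begin{equation}\label{eq:const}
\text{off $K_\eta$, the profile $u_\eta$ equals $r'$ on one side of $(B_\eta,y,y')$ and $r$ on the other.}
\end{equation}

\emph{The domain of $\eta$ given $\gamma$.} For $\e<\delta/2$, let $G_\e$ be the set of curves from $y$ to $y'$ that stay within distance $\e$ of $I$. Such curves avoid $K_\eta$. For $\gamma\in G_\e$, let $D_\gamma$ be the component of $\bbD\setminus\gamma$ containing $0$. Its boundary consists of an open arc $L_\gamma$ of $\partial\bbD$ and a part of $\gamma$. Set $a_\gamma=a$ if $y\ne a$, and otherwise let $a_\gamma$ be the endpoint of $L_\gamma$ near $a$. Define $b_\gamma$ likewise. Let $u_\gamma$ be the profile on $(D_\gamma,a_\gamma,b_\gamma)$ which equals $u$ on $L_\gamma$ and $r$ along $\gamma$, and let $K_\gamma=K\cap\overline{L_\gamma}$.

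\begin{lemma}\label{lem:pair}
Consider the finite measure
\[
\mathbf P(d\eta,d\gamma)=1_{E_K}(\eta)\,1_{G_\e}(\gamma)\,\cP_u(d\eta)\,\cP_{u_\eta}(d\gamma),
\]
and let $\eta_\gamma$ be the part of $\eta$ from $a_\gamma$ to $b_\gamma$. Under $\mathbf P$, the conditional law of $\eta_\gamma$ given $\gamma$ is $\cP_{u_\gamma}$ conditioned on $E_{K_\gamma}$.
\end{lemma}

\begin{proof}
By reflection we may assume that $I$ is on the right. Map to $(\bbH,0,\infty)$, let $h$ be the field of the profile $u$, and let $\eta,\gamma$ be as in Proposition~\ref{prop:ig}. If $y'\ne\infty$, we aim $\gamma$ at $y'$ instead. This does not change $\gamma$ until it hits $[y',\infty)$~\cite{SW05}. The rest of $\gamma$ is determined by the field in the region cut off at that time, so it affects neither $D_\gamma$ nor the conditional law of $\eta$.

Given $\eta\in E_K$, the curve $\gamma$ is a flow line of a field on $B_\eta$ with charge $\fw u$, and its profile on $I$ is $N-r-2=r'$. These two facts determine its profile, which is therefore $u_\eta$. So $\mathbf P$ is the law of $(\eta,\gamma)$ restricted to $E_K\times G_\e$. Given $\gamma\in G_\e$, the boundary value of $h$ on the left side of $\gamma$ is $-\lambda+\lambda(r+2)=\lambda(1+r)$. So $\eta_\gamma$ has profile $u_\gamma$, and $\eta$ avoids $K$ exactly when $\eta_\gamma$ avoids $K_\gamma$.
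\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first restate the theorem in terms of charges. In $(\bbH,0,\infty)$, evaluate~\eqref{eq:Phi} for $(\fw p,\bw p)$, using the identity map on $\bbH$ and, on each bubble, a map $\psi$ that sends the corners to $0,\infty$. A force point $x\ne0^\pm$ of weight $\rho$ has derivative exponent $\Delta(\rho)-\Delta(-\rho)=\frac{4-\kappa}{2\kappa}\rho$. Its pairing with the point sent to $0$ has exponent $\frac{\kappa-4}{2\kappa}\rho$, and the pairing of two such force points has exponent $0$. Hence
\begin{equation}\label{eq:weight}
R_\eta(\fw p,\bw p)=\prod_{q\in\{L,R\}}\prod_{i\ge1}
\left|\frac{x^{i,q}\,(\psi_\eta^{i,q})'(x^{i,q})}{\psi_\eta^{i,q}(x^{i,q})}\right|^{\frac{4-\kappa}{2\kappa}\rho^{i,q}}.
\end{equation}
The quantity $|x\psi'(x)/\psi(x)|$ is unchanged when $(x,\psi)$ is replaced by $(J(x),J\circ\psi\circ J)$. So~\eqref{eq:weight} is the weight of $\mathcal R(J\circ\eta)$ in Definition~\ref{def:weighted}, with exponents $\ul{\hat\alpha}$. Moreover, the profile of $(\ul{\hat x},\ul{\hat\rho})$ is $p\circ J$. Call an admissible profile $p$ \emph{good} if
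\[
\cP_p=C(p)\,R_\eta(\fw p,\bw p)\,\cQ_p\qquad\text{for some }C(p)\in(0,\infty).
\]
We must show that every admissible profile is good, and that $Z=1/C(p)$ does not depend on the positions of the jumps. Theorem A says that an admissible profile which is constant on each side is good, with $C(p)=1$.

We need two lemmas about a single curve. The first is proved by the standard argument of~\cite[Lemma 3.9]{MS17} and~\cite[Lemma 2.3]{MW17}.

\begin{lemma}\label{lem:support}
Let $r,r'>\rho_*$, and let $A\subset\overline\bbH\setminus[0,\infty)$ be compact. An $\SLE_\kappa(r;r')$ in $\bbH$ from $0$ to $\infty$ avoids $A$ with positive probability.
\end{lemma}

\begin{proof}
After enlarging $A$, we may assume it is bounded by an interval of $\bbR_-$ and a circular arc. Give $\bbH\setminus A$ the profile equal to $r$ on $\bbR_-$, to $r'$ on $\bbR_+$ and to $\frac\kappa2$ on the arc. The flow line of the corresponding field misses $A$, so with positive probability it misses some fixed neighborhood of $A$. Outside a smaller neighborhood, this field and the field of $\SLE_\kappa(r;r')$ on $\bbH$ are mutually absolutely continuous~\cite[Proposition 3.4]{MS16a}. The claim follows because flow lines are locally determined by the field.
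\end{proof}

\begin{lemma}\label{lem:girsanov}
Let $p,p'$ be $K$-admissible profiles that agree off $K$. Then, on $E_K$,
\[
\cP_{p'}=R_\eta(\fw{p'},\fw p)\,\cP_p\qquad\text{and}\qquad
\cQ_{p'}=R_\eta(\bw{p'},\bw p)\,\cQ_p .
\]
\end{lemma}

\begin{proof}
The second identity is the first with $a$ and $b$ exchanged. By~\eqref{eq:mult} and symmetry, we may work in $(\bbH,0,\infty)$ and assume that $p,p'$ differ only on one component $A\subset\bbR_+$ of $K$. Their weights $\rho_j,\rho_j'$ then differ only for $x_j\in A$, and $\sum_j(\rho'_j-\rho_j)=0$. Let $T\le\infty$ be the first time that the hull meets $A$. For $t<T$ put
\[
M_t=\prod_jg_t'(x_j)^{\Delta(\rho'_j)-\Delta(\rho_j)}\,|W_t-V_t^j|^{(\rho'_j-\rho_j)/\kappa}
\prod_{i<j}|V^i_t-V^j_t|^{(\rho'_i\rho'_j-\rho_i\rho_j)/2\kappa}.
\]
Every nontrivial factor involves a point of $A$, so $0<M_t<\infty$. The product is~\eqref{eq:Phi} for the domain of $g_t$, with charge $2$ at the tip. In particular $M_0=\Phi_\bbH(\fw{p'},\fw p)$. Writing $f_j=1/(W_t-V^j_t)$, we have
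\begin{gather*}
d\log g_t'(x_j)=-2f_j^2\,dt,\qquad d\log|V^i_t-V^j_t|=-2f_if_j\,dt,\\
d\log|W_t-V_t^j|=f_j\,dW_t+(2-\tfrac\kappa2)f_j^2\,dt .
\end{gather*}
With $\mu_t,\mu'_t$ the two drifts in~\eqref{eq:sde}, these add up to
\[
d\log M_t=\frac{\mu'_t-\mu_t}{\kappa}\,dW_t-\frac{(\mu_t')^2-\mu_t^2}{2\kappa}\,dt .
\]
Let $T_n$ be the minimum of $n$, the time when the curve hits $K$, and the first time that $W_t$ is within $1/n$ of $g_t(A)$. Until $T_n$ the difference $\mu'_t-\mu_t$ is bounded. By Girsanov's theorem and uniqueness in law, $M_{T_n}/M_0$ is the density of $\cP_{p'}$ with respect to $\cP_p$ up to time $T_n$.

Next we find the limit of $M_t$ along any curve that avoids $K$ up to and including time $T$, and that tends to $\infty$ if $T=\infty$. For such a curve $T_n\uparrow T$. Let $B$ be the bubble bordered by $A$, and let $\psi:B\to\bbH$ send its corners $\sigma$ and $\xi=\eta(T)$ to $0$ and $\infty$. As $t\uparrow T$ the set $\eta[t,T]$ shrinks to $\xi$, so it is disjoint from $\psi^{-1}((-l_t,l_t))$ for some $l_t\to\infty$. Thus $g_t\circ\psi^{-1}$ is real on $(-l_t,l_t)$, and it extends by reflection to a univalent function on $\{|z|<l_t\}$. Let $\varphi_t$ be $g_t$ followed by the affine map for which $\varphi_t\circ\psi^{-1}$ fixes $0$ and $1$. By Koebe's distortion theorem, $\varphi_t\circ\psi^{-1}$ tends to the identity locally uniformly in the plane.

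We may compute $M_t$ with $\varphi_t$ in place of $g_t$. For $t$ near $T$, the force points in $[0^+,\sigma]$ have merged at $\sigma$, with total weight $p(\sigma)$. Hence the factors that involve only points of $[\sigma,\xi)$ converge to $\Phi_B(\fw{p'},\fw p)$. Any other marked point $z$, including the tip, lies outside the arc $\psi^{-1}((-l_t,l_t))$, so $|\varphi_t(z)|\to\infty$. Its contribution is a fixed power of
\[
\prod_{x_j\in A}|\varphi_t(z)-\varphi_t(x_j)|^{\rho'_j-\rho_j},
\]
which tends to $1$ because the exponents sum to zero. On all other bubbles the two charges coincide. Therefore $M_t/M_0\to R_\eta(\fw{p'},\fw p)\in(0,\infty)$.

On the event that densities along a filtration have a finite limit, this limit is the density on the limiting $\sigma$-algebra~\cite[Theorem 4.3.5]{Dur19}. This proves the identity for the curve up to time $T$. If $T<\infty$, the force points in $A$ have merged at time $T$, with the same total weight for $p$ and $p'$. So the rest of the curve has the same conditional law under both measures.
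\end{proof}

Together with~\eqref{eq:mult}, the lemma shows that a time-reversal identity on $E_K$ is insensitive to the values of either profile on $K$.

\begin{corollary}\label{cor:change}
Let $p_1,p_2$ be $K$-admissible profiles that agree off $K$, and suppose that
\begin{equation}\label{eq:star}
\cP_{p_1}=C\,R_\eta(\fw{p_1},\bw{p_2})\,\cQ_{p_2}\qquad\text{on }E_K
\end{equation}
for a constant $C\in(0,\infty)$. Then~\eqref{eq:star} remains true, with the same $C$, if $K$ is enlarged, and if $p_1$ and $p_2$ are separately modified on $K$.
\end{corollary}

We now carry out the induction step.

\begin{proposition}\label{prop:lower}
Let $p$ be an admissible profile which equals $r$ on an open arc $I$ of $\partial D\setminus\{a,b\}$. Let $N\ge\frac\kappa2-2$ satisfy $r':=N-r-2>\rho_*$, and let $\tilde p$ equal $N$ on $I$ and $p$ elsewhere. If $\tilde p$ is good, then so is $p$.
\end{proposition}

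\begin{proof}
We use the notation of Section~\ref{subsec:two}, with $X$ the set of jumps of $p$ outside $\overline I$. Take $\delta$ small enough that $\cP_{\tilde p}(E_K)>0$. Let $u$ and $v$ agree with $\tilde p$ off $S\cup S'$, with
\[
(u,v)=(0,\kappa-4)\ \text{ on }S,\qquad (u,v)=(\kappa-4,0)\ \text{ on }S'.
\]
Then $u$ satisfies~\eqref{eq:u}, and $v$ satisfies it with the roles of $a$ and $b$ exchanged. Define $v_\eta$ and $v_\gamma$ from $v$ with these roles exchanged. Let $\mathbf P$ be as in Lemma~\ref{lem:pair}, and let
\[
\mathbf Q(d\eta,d\gamma)=1_{E_K}(\eta)\,1_{G_\e}(\gamma)\,\cQ_v(d\eta)\,\cQ_{v_\eta}(d\gamma).
\]
By Lemma~\ref{lem:pair} for curves from $b$ to $a$, the conditional law of $\eta_\gamma$ given $\gamma$ under $\mathbf Q$ is $\cQ_{v_\gamma}$ conditioned on $E_{K_\gamma}$.

\medskip
\emph{Step 1: reversing the pair.} Since $\tilde p$ is good, Corollary~\ref{cor:change} gives~\eqref{eq:star} for $(u,v,K)$, with constant $C(\tilde p)$. Both $u_\eta$ and $v_\eta$ satisfy~\eqref{eq:const}. So Theorem A and Corollary~\ref{cor:change} give~\eqref{eq:star} in $(B_\eta,y,y')$ for $(u_\eta,v_\eta,K_\eta)$, with constant $1$. Multiplying the two identities,
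\begin{equation}\label{eq:joint}
\mathbf P=C(\tilde p)\,R_\eta(\fw u,\bw v)\,R_\gamma(\fw{u_\eta},\bw{v_\eta})\,\mathbf Q .
\end{equation}
These measures are nonzero for every $\e$. Indeed, Lemma~\ref{lem:girsanov} shows that $\cP_u(E_K)>0$, and that on $G_\e$ the measure $\cP_{u_\eta}$ is equivalent to the $\SLE_\kappa$ with profile $r'$ on $I$ and $r$ on the other side of $B_\eta$. The latter gives positive mass to $G_\e$ by Lemma~\ref{lem:support}.

\medskip
\emph{Step 2: regrouping the density.} We claim that
\begin{equation}\label{eq:cancel}
R_\eta(\fw u,\bw v)\,R_\gamma(\fw{u_\eta},\bw{v_\eta})
=\frac{\Phi_{D_\gamma}(\fw{u_\gamma},\bw{v_\gamma})}{\Phi_\bbD(\fw u,\bw v)}\;
R_{\eta_\gamma}(\fw{u_\gamma},\bw{v_\gamma}).
\end{equation}
Expand the three densities by~\eqref{eq:R}. At every charged point that lies on $\eta$ or $\gamma$, the forward and backward charges sum to $\kappa-4$. So no derivative is taken there, and each factor $\Phi$ is defined. On the left, $B_\eta$ appears once as a bubble of $\eta$ and once as the domain of $\gamma$. Its charges are the same both times, as noted after~\eqref{eq:ueta}, so these two factors cancel.

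The nontrivial bubble factors that remain on either side are indexed by the same domains, namely the components $U$ of $\bbD\setminus(\eta\cup\gamma)$ that border $K\cap L_\gamma$. On the right, each $U$ is a bubble of $\eta_\gamma$ in $D_\gamma$. On the left, it is either a bubble of $\eta$ other than $B_\eta$, or one of the at most two bubbles of $\gamma$ in $B_\eta$ that meet $K_\eta$. It remains to check that $U$ has the same charges on both sides. In the first case this is clear.

In the second case, let $z$ and $z'$ be the first and last points of the part of $\partial U$ drawn by $\gamma$. This part shares no arc with $\eta$, since $r>\rho_*$. On both sides of~\eqref{eq:cancel}, the forward charge of $U$ agrees with that of $B_\eta$ on $K_\eta\cap\partial U$, and otherwise it is supported on $\{z,z'\}$.
\begin{itemize}
\item As a bubble of $\gamma$, the domain $U$ has corners $z,z'$, with charges $r$ and $\kappa-4-r$.
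\item As a bubble of $\eta_\gamma$, the point $z$ is either the first corner of $U$, where $u_\gamma=r$, or the point of $S$ where $u_\gamma$ jumps from $0$ to $r$. Either way its charge is $r$. Likewise $z'$ is either the last corner, or the point of $S'$ where $u_\gamma$ jumps from $r$ to $\kappa-4$. Either way its charge is $\kappa-4-r$.
\end{itemize}
So the forward charges agree. Exchanging $a$ and $b$, the backward charges agree as well, and~\eqref{eq:cancel} follows.

\medskip
\emph{Step 3: conditioning on $\gamma$.} By~\eqref{eq:joint} and~\eqref{eq:cancel}, $d\mathbf P/d\mathbf Q$ is $R_{\eta_\gamma}(\fw{u_\gamma},\bw{v_\gamma})$ times a positive finite function of $\gamma$. Compare the conditional laws of $\eta_\gamma$ given $\gamma$ under the two measures. We find that for $\mathbf P$-almost every $\gamma$, the identity~\eqref{eq:star} holds in $(D_\gamma,a_\gamma,b_\gamma)$ for $(u_\gamma,v_\gamma,K_\gamma)$, with some constant. As $\mathbf P\neq0$, we may fix one such $\gamma\in G_\e$ for each $\e$.

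Let $\varphi_\e:D_\gamma\to\bbD$ be the conformal map with $\varphi_\e(0)=0$ and $\varphi_\e'(0)>0$. Then $\sup_{z\in L_\gamma}|\varphi_\e(z)-z|\to0$ as $\e\to0$. Indeed, away from $\overline I$ this follows from Carath\'eodory convergence and reflection, and $\varphi_\e$ shortens subarcs of $L_\gamma$ by monotonicity of harmonic measure. After composing with a M\"obius map that tends to the identity, we may assume that $\varphi_\e$ sends $(a_\gamma,b_\gamma)$ to $(a,b)$.

Let $K^\delta$ be the closed $2\delta$-neighborhood in $\partial\bbD$ of $(X\cup\{y,y'\})\setminus\{a,b\}$. For small $\e$ we have $\varphi_\e(K_\gamma)\subset K^\delta$, and the images of $u_\gamma$ and $v_\gamma$ under $\varphi_\e$ agree with $p$ off $K^\delta$. Using one such $\e$, conformal invariance and Corollary~\ref{cor:change} give
\[
\cP_p=C_\delta\,R_\eta(\fw p,\bw p)\,\cQ_p\qquad\text{on }E_{K^\delta}
\]
for some $C_\delta\in(0,\infty)$. As $\delta\downarrow0$, these events increase to an event of full measure for both $\cP_p$ and $\cQ_p$. Hence $C_\delta$ is the same for all small $\delta$, and $p$ is good.
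\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be the profile of $(\ul x,\ul\rho)$, and take $N\ge\frac\kappa2-2$ with $N>\max p+2+\rho_*$. The constant profile $N$ is good by Theorem A. Replace $N$ by the value of $p$ on each of the $k+\ell+2$ arcs in turn. By Proposition~\ref{prop:lower} the profile stays good at each step, so $p$ is good.

Finally, let $K$ be a union of small disjoint closed intervals centered at the points $x^{i,q}$, $i\ge1$, such that $\cP_p(E_K)>0$. Moving these points within their intervals changes $p$ only on $K$. By Corollary~\ref{cor:change} it does not change $C(p)$. So $C(p)$ is a locally constant function of $\ul x$. The set of ordered configurations $\ul x$ is connected, and therefore $Z=1/C(p)$ depends only on $\kappa$ and $\ul\rho$.
\end{proof}

\begin{thebibliography}{Dub09b}

\bibitem[ASY22]{ASY22}
M.~Ang, X.~Sun, and P.~Yu.
\newblock Quantum triangles and imaginary geometry flow lines.
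\newblock arXiv:2211.04580, 2022.

\bibitem[Dub09a]{Dub09a}
J.~Dub\'edat.
\newblock Duality of Schramm--Loewner evolutions.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 42(5):697--724, 2009.

\bibitem[Dub09b]{Dub09b}
J.~Dub\'edat.
\newblock SLE and the free field: partition functions and couplings.
\newblock {\em J. Amer. Math. Soc.}, 22(4):995--1054, 2009.

\bibitem[Dur19]{Dur19}
R.~Durrett.
\newblock {\em Probability: Theory and Examples}.
\newblock Cambridge University Press, fifth edition, 2019.

\bibitem[LSW03]{LSW03}
G.~Lawler, O.~Schramm, and W.~Werner.
\newblock Conformal restriction: the chordal case.
\newblock {\em J. Amer. Math. Soc.}, 16(4):917--955, 2003.

\bibitem[LSW04]{LSW04}
G.~Lawler, O.~Schramm, and W.~Werner.
\newblock Conformal invariance of planar loop-erased random walks and uniform spanning trees.
\newblock {\em Ann. Probab.}, 32(1B):939--995, 2004.

\bibitem[MS16a]{MS16a}
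J.~Miller and S.~Sheffield.
\newblock Imaginary geometry I: interacting SLEs.
\newblock {\em Probab. Theory Related Fields}, 164(3-4):553--705, 2016.

\bibitem[MS16b]{MS16b}
J.~Miller and S.~Sheffield.
\newblock Imaginary geometry II: reversibility of $\SLE_\kappa(\rho_1;\rho_2)$ for $\kappa\in(0,4)$.
\newblock {\em Ann. Probab.}, 44(3):1647--1722, 2016.

\bibitem[MS16c]{MS16c}
J.~Miller and S.~Sheffield.
\newblock Imaginary geometry III: reversibility of $\SLE_\kappa$ for $\kappa\in(4,8)$.
\newblock {\em Ann. of Math.}, 184(2):455--486, 2016.

\bibitem[MS17]{MS17}
J.~Miller and S.~Sheffield.
\newblock Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees.
\newblock {\em Probab. Theory Related Fields}, 169(3-4):729--869, 2017.

\bibitem[MW17]{MW17}
J.~Miller and H.~Wu.
\newblock Intersections of SLE paths: the double and cut point dimension of SLE.
\newblock {\em Probab. Theory Related Fields}, 167(1-2):45--105, 2017.

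\bibitem[RS05]{RS05}
S.~Rohde and O.~Schramm.
\newblock Basic properties of SLE.
\newblock {\em Ann. of Math.}, 161(2):883--924, 2005.

\bibitem[Sch00]{Sch00}
O.~Schramm.
\newblock Scaling limits of loop-erased random walks and uniform spanning trees.
\newblock {\em Israel J. Math.}, 118:221--288, 2000.

\bibitem[SW05]{SW05}
O.~Schramm and D.~B. Wilson.
\newblock SLE coordinate changes.
\newblock {\em New York J. Math.}, 11:659--669, 2005.

\bibitem[Wer04]{Wer04}
W.~Werner.
\newblock Girsanov's transformation for $\SLE(\kappa,\rho)$ processes, intersection exponents and hiding exponents.
\newblock {\em Ann. Fac. Sci. Toulouse Math.}, 13(1):121--147, 2004.

\bibitem[WW17]{WW17}
M.~Wang and H.~Wu.
\newblock Level lines of Gaussian free field I: zero-boundary GFF.
\newblock {\em Stochastic Process. Appl.}, 127(4):1045--1124, 2017.

\bibitem[Yu22]{Yu22}
P.~Yu.
\newblock Time-reversal of multiple-force-point chordal $\SLE_\kappa(\ul\rho)$.
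\newblock arXiv:2211.04581, 2022.

\bibitem[Zha08]{Zha08}
D.~Zhan.
\newblock Reversibility of chordal SLE.
\newblock {\em Ann. Probab.}, 36(4):1472--1494, 2008.

\bibitem[Zha22]{Zha22}
D.~Zhan.
\newblock Time-reversal of multiple-force-point $\SLE_\kappa(\ul\rho)$ with all force points lying on the same side.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58(1):489--523, 2022.

\end{thebibliography}

\end{document}
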